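\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sym}{\operatorname{Sym}}

\title{An elementary proof of a triviality criterion for $\A^2$-fibrations over a DVR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghosh and Gupta proved that an $\A^2$-fibration over a discrete valuation ring is a polynomial ring if it becomes one over the integral closure of the base in a finite field extension. We give a short proof whose only substantial input is the Jung--van der Kulk theorem. Their results on $\A^2$-forms over Dedekind domains follow.
\end{abstract}

\section{Introduction}

All rings and algebras are commutative and unital. We write $A=R^{[n]}$ when $A$ is a polynomial algebra in $n$ variables over $R$. A pair that generates $R^{[2]}$ over $R$ is called a \emph{coordinate system}. The residue field at a prime $\p$ of $R$ is denoted by $\kappa(\p)$. An \emph{$\A^2$-fibration} over $R$ is a flat $R$-algebra $A$ of finite type with $A\otimes_R\kappa(\p)=\kappa(\p)^{[2]}$ for all $\p$. The notation $(R,\pi)$ stands for a discrete valuation ring (DVR) with uniformizer $\pi$. A DVR $(S,t)$ \emph{dominates} $(R,\pi)$ if $R\subseteq S$ and $\pi\in tS$.

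Over a DVR containing $\mathbb Q$, every $\A^2$-fibration is a polynomial ring, by a theorem of A. Sathaye \cite{S}. T. Asanuma showed that this can fail in positive residue characteristic \cite[Theorem 5.1]{A}. P. Ghosh and N. Gupta found a criterion that holds in all characteristics \cite[Theorem 2.5]{GG}:

\medskip\noindent
{\bf Theorem A.} Let $A$ be an $\A^2$-fibration over a DVR $R$, and let $\tilde R$ be the integral closure of $R$ in a finite extension of its fraction field. If $A\otimes_R\tilde R=\tilde R^{[2]}$, then $A=R^{[2]}$.

\medskip
From it they derived the following result on forms \cite[Proposition 2.7, Theorems 2.8 and 2.9]{GG}:

\medskip\noindent
{\bf Theorem B.} Let $R$ be a Dedekind domain containing a field $k$, and $A$ an $R$-algebra with $A\otimes_kF=(R\otimes_kF)^{[2]}$ for some field extension $F$ of $k$. Suppose that $A$ is an $\A^2$-fibration over $R$, or that $F$ is separable over $k$. Then $A=\Sym_R(I)^{[1]}$ for an invertible ideal $I$ of $R$. When $R$ is a PID, this gives $A=R^{[2]}$.

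\medskip
Their proof of Theorem A rests on three earlier results: the Abhyankar--Eakin--Heinzer theorem on one-dimensional subrings of polynomial rings \cite[2.11]{AEH}, the reduction procedure in the proof of \cite[Theorem 1]{S}, and a theorem of Asanuma \cite[Corollary 4.9]{A}. The last is the decisive one. It concerns a coordinate system of the generic fibre of $S^{[2]}$, for $S$ a DVR, whose members lie in $S^{[2]}$ and have nonconstant reductions, and it says that the degree of one reduction divides that of the other. A recent exposition by Ghosh \cite[Lemma 2.4]{G} uses the same three results, with $\tilde R$ replaced by a dominating DVR having algebraic residue field extension. This suggests the following question.

\medskip\noindent
{\bf Question.} Can Theorem A be obtained directly from the classical description of the automorphisms of the plane over a field?

\medskip
In section 2 we show that it can, in a slightly more general form (Theorem \ref{main}):

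\medskip\noindent
{\bf Theorem C.} Let $(R,\pi)$ be a DVR and $A$ a flat $R$-algebra with $A[1/\pi]=R[1/\pi]^{[2]}$ and $A/\pi A=(R/\pi R)^{[2]}$. If $A\otimes_RS=S^{[2]}$ for some DVR $S$ dominating $R$, then $A=R^{[2]}$.

\medskip
None of the three results above is used. Instead we consider the polynomial subrings of $S^{[2]}$ that have the full generic fibre, and enlarge them by dividing a variable by the uniformizer. Any two such enlargements of the same ring lead to a common ring, its N\'eron blow-up. Together with the Jung--van der Kulk theorem, this shows that each of these subrings can be enlarged step by step to $S^{[2]}$ (Proposition \ref{chain}). Rescaling the variables then gives Asanuma's divisibility (Lemma \ref{forms}), and Theorem C follows by choosing a minimal pair of generic coordinates.

Several of the ideas are borrowed. Improving generic coordinates by lowering their degrees on the closed fibre and dividing by $\pi$ is Sathaye's method, and combining it with Asanuma's divisibility over an extension of $R$ is the idea of \cite{GG}. The statement of Proposition \ref{chain} is implicit in those arguments; for equicharacteristic zero see also \cite[Section 3]{KKP}, which follows \cite{KR} and uses \cite{S} and the Abhyankar--Moh--Suzuki theorem. Factoring maps of models into N\'eron blow-ups is a standard device \cite[Theorem 1.4]{WW}. Step 1 of Proposition \ref{chain} is a confluence argument in the style of Newman \cite{N}, in the ``triangle'' form used by Takahashi \cite{T}. The contribution here is the direct proof of Proposition \ref{chain} and the passage from it to Lemma \ref{forms}. We have taken Asanuma's statement from \cite[Theorem 2.3]{GG} and have not compared our argument with his original proof. The deduction of Theorem B from Theorem A is essentially that of \cite{GG}.

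\section{Main Theorems}

We begin with the results to be quoted. The first is the theorem of Jung \cite{J} and van der Kulk \cite{vdK}.

\begin{thm}\label{jvdk}
Over a field $k$, any coordinate system of $k^{[2]}$ can be carried to any other by finitely many operations
$$
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(x,\,cy+p(x))\quad(c\in k^*,\ p\in k[T]).
$$
\end{thm}

The next two are needed only for Theorem B. They are due to Bass, Connell and Wright \cite{BCW} and to Kambayashi \cite[Theorem 3]{K}, respectively.

\begin{thm}\label{bcw}
A finitely presented $R$-algebra $A$ with $A\otimes_RR_\m=R_\m^{[2]}$ for all maximal ideals $\m$ of $R$ is the symmetric algebra of a finitely generated projective $R$-module of rank two.
\end{thm}

\begin{thm}\label{kam}
If $k'/k$ is a finite separable field extension and $C$ is a $k$-algebra with $C\otimes_kk'=k'^{[2]}$, then $C=k^{[2]}$.
\end{thm}

For the next three statements, $(S,t)$ is a DVR with residue field $\ell$ and fraction field $L$, and $D=S^{[2]}$. A bar denotes the image in $D/tD=\ell^{[2]}$.

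A \emph{model} in $D$ is a subring $B=S[x,y]$ of $D$ with $L[x,y]=D[1/t]$. We write $B\to B'$ if the generators $x,y$ can be chosen so that
$$
x\in tD\quad\text{and}\quad B'=S[x/t,\,y].
$$
Then $B'$ is a model strictly containing $B$. We also put
$$
B^+:=B[\,b/t : b\in B\cap tD\,].
$$
This ring, a N\'eron blow-up of $B$, does not depend on any choice of generators.

\begin{lem}\label{triangle}
If $B\to B'$, then $B'=B^+$ or $B'\to B^+$.
\end{lem}

\begin{proof}
Take $x,y$ as above and let $P=B\cap tD$, a proper ideal of $B$ containing $t$ and $x$. If $P=(t,x)B$, then $B^+=B[x/t]=B'$.

Otherwise $P$ contains $h(y)$ for some $h\in S[T]\setminus tS[T]$. Then $\bar y\in\ell^{[2]}$ is algebraic over $\ell$, so $\bar y\in\ell$. Subtracting an element of $S$ from $y$ changes neither $B$ nor $B'$, so we may assume that $y\in tD$. Now $P$ contains the maximal ideal $(t,x,y)B$ and hence equals it. Thus $B^+=S[x/t,y/t]$, and $B'\to B^+$.
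\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{chain}
Every model $B$ in $D$ admits a chain
$$
B=B_0\to B_1\to\cdots\to B_n=D\qquad(n\geqslant0).
$$
In particular, if $B\neq D$, then the image of $B$ in $D/tD$ is generated over $\ell$ by one element.
\end{prop}

\begin{proof}
Call a model \emph{good} if it admits such a chain.

\smallskip\noindent
{\it Step} 1: {\it If $B\to B'$, then $B$ is good if and only if $B'$ is good.}

The ``if'' part is clear. For the converse we use induction on the length $n$ of a chain for $B$. When $n=0$ we have $B=D$, and there is no $B'$. Let $n\geqslant1$. By Lemma \ref{triangle}, either $B_1=B^+$ or $B_1\to B^+$. In both cases $B^+$ is good; in the second, this is the induction hypothesis applied to $B_1$. By the same lemma, $B'=B^+$ or $B'\to B^+$. Hence $B'$ is good.

\smallskip\noindent
{\it Step} 2: {\it Every model is good.}

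Let $(x,y)$ be a coordinate system of $D[1/t]$ over $L$. Consider the models
$$
S[t^ax,\,t^by]\qquad(a,b\in\mathbb Z,\ \ t^ax,\,t^by\in D).
$$
Raising $a$ or $b$ by one produces a model with an arrow to the original one. So, by Step 1, either all of these models are good or none is. In the first case we call $(x,y)$ good.

Interchanging $x$ and $y$ preserves goodness. Now let $y'=cy+p(x)$, with $p\in L[T]$ and $c=\varepsilon t^m$, where $\varepsilon\in S^*$ and $m\in\mathbb Z$. Fix $a$ with $t^ax\in D$. For large $b$ we have $t^{b+m}y\in D$ and $t^bp(x)\in S[t^ax]$, and therefore
$$
S[t^ax,\,t^by']=S[t^ax,\,t^{b+m}y].
$$
Thus $(x,y')$ is good if $(x,y)$ is. A coordinate system of $D$ over $S$ is good, since $D$ is a good model. By Theorem \ref{jvdk} over $L$, all coordinate systems of $D[1/t]$ are good, and hence so are all models.

\smallskip
Finally, if $B\neq D$, the first arrow of a chain gives $B=S[x,y]$ with $\bar x=0$. The image of $B$ is then $\ell[\bar y]$.
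\end{proof}

We next apply this to leading forms, that is, to homogeneous components of highest total degree. In both alternatives below $d$ divides $e$, which is Asanuma's divisibility.

\begin{lem}\label{forms}
Write $D=S[u,v]$, and let $x,y\in D$ satisfy $L[x,y]=L[u,v]$. Let $f,g$ be the leading forms of $\bar x,\bar y\in\ell[\bar u,\bar v]$, and suppose that their degrees $d,e$ satisfy $1\leqslant d\leqslant e$. Then either
\begin{enumerate}
\item[\rm(i)] $g=cf^n$ for some $c\in\ell^*$ and $n\geqslant1$, or
\item[\rm(ii)] $d=e=1$ and $\ell[\bar x,\bar y]=\ell[\bar u,\bar v]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integer $N$ exceeding the total degrees of $x$ and $y$ in $u,v$. Let $S'=S[s]$ with $s^N=t$. As $T^N-t$ is an Eisenstein polynomial, $(S',s)$ is a DVR with residue field $\ell$. Put $D'=S'[u,v]$ and
$$
x_1=s^d\,x(u/s,v/s),\qquad y_1=s^e\,y(u/s,v/s).
$$
In passing from $x$ to $x_1$, a term of degree $i$ is multiplied by $s^{d-i}$. If $i>d$, its coefficient is divisible by $t=s^N$, and $N>i$. Hence $x_1$ lies in $D'$ and reduces to $f$ modulo $s$. Likewise $y_1$ lies in $D'$ and reduces to $g$. The substitution $(u,v)\mapsto(u/s,v/s)$ is an automorphism of $D'[1/s]$, so $B=S'[x_1,y_1]$ is a model in $D'$. Its image in $D'/sD'=\ell[\bar u,\bar v]$ is the graded subalgebra $\ell[f,g]$.

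If $B=D'$, then $\ell[f,g]$ contains all linear forms. This forces $d=e=1$, and (ii) holds.

If $B\neq D'$, then Proposition \ref{chain} for $D'$ gives $\ell[f,g]=\ell[z]$ for some $z$. Nonconstant elements of $\ell[f,g]$ have degree at least $d$, so $\deg z\geqslant\deg f$, and $f$ must be linear in $z$. Therefore $g\in\ell[f]$. Since $f$ and $g$ are homogeneous, (i) holds.
\end{proof}

We can now establish Theorem C.

\begin{thm}\label{main}
Let $(R,\pi)$ be a DVR with residue field $\kappa$ and fraction field $K$, and let $A$ be a flat $R$-algebra with $A[1/\pi]=K^{[2]}$ and $A/\pi A=\kappa^{[2]}$. If $A\otimes_RS=S^{[2]}$ for a DVR $(S,t)$ dominating $R$, then $A=R^{[2]}$.
\end{thm}

\begin{proof}
Let $\ell$ and $L$ be as before, and put $D=A\otimes_RS$. By flatness, $A\subseteq D$. Write $A/\pi A=\kappa[U,V]$, so that
$$
D/tD=(A/\pi A)\otimes_\kappa\ell=\ell[U,V].
$$
Each operation of Theorem \ref{jvdk} over $\ell$ lifts to an invertible operation over $S$. Hence we can choose $u,v$ with $D=S[u,v]$, $\bar u=U$ and $\bar v=V$.

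Consider the pairs $(x,y)$ in $A$ with $K[x,y]=A[1/\pi]$; clearing denominators shows that they exist. Each satisfies $L[x,y]=L[u,v]$. Its Jacobian determinant $J(x,y)$ with respect to $u,v$ therefore lies in $L^*\cap D=S\setminus\{0\}$. Let $\Sigma$ be the set of those pairs for which the $t$-adic valuation of $J(x,y)$ is least.

If $(x,y)\in\Sigma$, then $\bar x$ is nonconstant. Indeed, if $x-\lambda\in\pi A$ for some $\lambda\in R$, then the pair $((x-\lambda)/\pi,\,y)$ has Jacobian $J(x,y)/\pi$, of smaller valuation. By symmetry, $\bar y$ is nonconstant too.

Now choose $(x,y)\in\Sigma$ with $\deg\bar x+\deg\bar y$ least, ordered so that $\deg\bar x\leqslant\deg\bar y$, and apply Lemma \ref{forms}. Suppose that (i) holds, so $g=cf^n$. Since $f,g\in\kappa[U,V]$, comparing a nonzero coefficient shows that $c\in\kappa$. Lift $c$ to $\lambda\in R$. The pair $(x,\,y-\lambda x^n)$ has the same Jacobian, so it belongs to $\Sigma$, and its sum of degrees is smaller. This is a contradiction. Thus (ii) holds, and $\bar x,\bar y$ are algebraically independent over $\kappa$.

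Given $a\in A$, write $\pi^ma=H(x,y)$ with $H\in R[X,Y]$ and $m\geqslant0$ least. If $m>0$, reduction modulo $\pi$ and the independence of $\bar x,\bar y$ give $H\in\pi R[X,Y]$. Cancelling $\pi$ then contradicts the choice of $m$. So $m=0$, and $A=R[x,y]=R^{[2]}$.
\end{proof}

Theorem A is a special case.

\begin{proof}[Proof of Theorem A]
The ring $\tilde R$ is a Dedekind domain by the Krull--Akizuki theorem \cite[Theorem 11.7 and its Corollary]{M}, and it is integral over $R$. Its localization $S$ at a maximal ideal is thus a DVR dominating $R$. Since $A\otimes_RS=S^{[2]}$, Theorem \ref{main} applies.
\end{proof}

It remains to deduce Theorem B. Separability of $F/k$ means here that $F$ is geometrically reduced over $k$; the extension need not be algebraic.

\begin{proof}[Proof of Theorem B]
By faithfully flat descent along $R\to R\otimes_kF$, the algebra $A$ is flat and finitely presented over $R$. The given isomorphism is therefore defined over a finitely generated $k$-subalgebra $E$ of $F$. For any maximal ideal $\m$ of $E$, the field $k'=E/\m$ is finite over $k$, and
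\begin{equation}\label{finite}
A\otimes_kk'=(R\otimes_kk')^{[2]}.
\end{equation}

Suppose that $F$ is separable over $k$. Then $E$ is geometrically reduced, so its spectrum has a dense smooth open subset, which contains a closed point with separable residue field \cite[Tags 056V and 056U]{St}. We may thus take $k'$ separable over $k$. For a prime $\p$ of $R$, any residue field of $\kappa(\p)\otimes_kk'$ is finite and separable over $\kappa(\p)$. By \eqref{finite}, the fibre $A\otimes_R\kappa(\p)$ becomes a polynomial ring in two variables over that field. Theorem \ref{kam} gives $A\otimes_R\kappa(\p)=\kappa(\p)^{[2]}$. So $A$ is an $\A^2$-fibration under either hypothesis.

We may assume that $R$ is not a field. Let $K$ be its fraction field and $L$ a residue field of $K\otimes_kk'$, so that $L$ is finite over $K$. For a maximal ideal $\p$ of $R$, let $\tilde R$ be the integral closure of $R_\p$ in $L$. The image of $R\otimes_kk'$ in $L$ is integral over $R$ and so lies in $\tilde R$. Hence $A\otimes_R\tilde R=\tilde R^{[2]}$ by \eqref{finite}, and $A\otimes_RR_\p=R_\p^{[2]}$ by Theorem A.

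By Theorem \ref{bcw}, $A=\Sym_R(Q)$ with $Q$ projective of rank two. Over a Dedekind domain, $Q\cong I\oplus R$ for an invertible ideal $I$, so $A=\Sym_R(I)^{[1]}$. If $R$ is a PID, then $I\cong R$ and $A=R^{[2]}$.
\end{proof}

\end{document}
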